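\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Recursion for dessins without short cycles]
{The Eynard-Orantin recursion for dessins d'enfants without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplace transform of the number of clean dessins d'enfants satisfies the Eynard-Orantin recursion. We extend this theorem to dessins of girth at least $k$, for every $k$ and with any number of additional weighted faces. The spectral curve and the kernel come from the disk and the annulus. The recursion is exact in genus $0$. In genus $g$ it acquires one extra term, built from a polynomial of degree at most $4g(k-1)$, whatever the number of faces. This degree is attained for all $g\ge1$ and $k\ge2$. Hence the recursion defined by the unstable geometries alone miscounts these dessins in every positive genus.
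\end{abstract}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}

\emph{Can the topological recursion count simple graphs?} Dumitrescu, Mulase, Safnuk and Sorkin \cite[Theorem~1.2]{DMSS} proved that the Laplace transform of the number of clean dessins d'enfants satisfies the Eynard-Orantin recursion \cite{EO} on the curve $x=z+1/z$. Their dessins may have loops and multiple edges, and the proof depends on this. It rests on an edge-removal bijection, and putting an edge back can create a short cycle. Our aim is to find the recursion for dessins in which short cycles are forbidden.

By a \emph{dessin} we mean the graph $\Gamma=b^{-1}([0,1])$ of a clean Belyi morphism $b$, that is, a connected ribbon graph with at least one edge. A pole of order $j$ is a face of degree $j$. The \emph{girth} of $\Gamma$ is the least length of a cycle. Thus girth at least $2$ excludes loops, and girth at least $3$ means that the graph is simple. Put
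$$
F_g^{(k)}(t)=\sum_{\substack{\Gamma\text{ of genus }g\\ \text{and girth}\ \ge k}}\frac1{|\Aut\Gamma|}\prod_{\text{faces }f}t_{\deg f},
\qquad
D_{g,n}^{(k)}(\mu)=\frac{\partial^nF_g^{(k)}}{\partial t_{\mu_1}\cdots\partial t_{\mu_n}}.
$$
The series $D^{(k)}_{g,n}(\mu)$ counts dessins with $n$ labeled poles of orders $\mu_1,\dots,\mu_n$ and any number of unlabeled poles. With $\nabla_x=\sum_{j\ge1}jx^{-j-1}\partial/\partial t_j$, we define
\begin{align*}
W^{(k)}_{g,n}&=\nabla_{x_1}\cdots\nabla_{x_n}F_g^{(k)}+\frac{\delta_{g,0}\delta_{n,1}}{x_1},\\
\omega_{g,n}&=W^{(k)}_{g,n}\,dx_1\cdots dx_n+\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.
\end{align*}
In the stable range $(-1)^n\omega_{g,n}$ is the differential $d_1\cdots d_n$ of the Laplace transform $\sum_\mu D^{(k)}_{g,n}(\mu)e^{-\la\mu,w\ra}$, where $x_i=e^{w_i}$.

We always differentiate first, and then set $t_j=0$ for all $j$ beyond an arbitrary fixed bound. Let $\cO$ be the ring of formal power series over $\bQ$ in the remaining $t_j$. For a Laurent polynomial $f(z)$, let $[f]_{\ge k}$ be the sum of its terms of degree at least $k$.

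\begin{thm}\label{thm:main}
Let $k\ge1$. There are $\alpha,\gamma\in\cO$ and $y\in\cO[z]$, equal to $0$, $1$ and $z$ at $t=0$, such that in the coordinate $z$ given near $z=0$ by
\begin{equation}\label{eq:x}
x=\alpha+\gamma\Big(z+\frac1z\Big)
\end{equation}
we have
\begin{equation}\label{eq:unstable}
\omega_{0,1}=y\,dx,\qquad
\omega_{0,2}=\bigg(\frac1{(z_1-z_2)^2}-\sum_{\ell=1}^{k-1}\ell\,(z_1z_2)^{\ell-1}\bigg)dz_1dz_2.
\end{equation}
For $2g-2+n>0$ the form $\omega_{g,n}$ is rational, has poles only at $z_i=\pm1,\infty$, and satisfies
\begin{multline}\label{eq:main}
\omega_{g,n}(z_1,z_I)=\sum_{p=\pm1}\Res_{z=p}\;
\frac{\frac12\int_{1/z}^z\omega_{0,2}(\cdot,z_1)}{\omega_{0,1}(z)-\omega_{0,1}(1/z)}
\Bigg[\omega_{g-1,n+1}(z,1/z,z_I)\\
+\sum^{\text{no }(0,1)}_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(1/z,z_{I_2})\Bigg]
-d_1\big[(\nabla_IU_g)(x(z_1))\big]_{\ge k}\,dx_I .
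\end{multline}
Here $I=\{2,\dots,n\}$, $\nabla_I=\prod_{i\in I}\nabla_{x_i}$ and $dx_I=\prod_{i\in I}dx_i$. The polynomial $U_g(x)$, given by Definition~\ref{def:U}, does not depend on $n$, and
$$
U_0=0,\qquad \deg U_g\le 4g(k-1).
$$
\end{thm}

The last term vanishes if $k=1$ or $g=0$. For $k=1$ and $t=0$ we get the theorem of \cite{DMSS}. At $t=0$ the spectral curve is the Catalan curve for every $k$, and the last term is a finite sum over graphs on the surface.

The \emph{Laplace transform conjecture} \cite[Conjecture~1.5]{DMSS} proposes that the recursion built from the disk and annulus amplitudes of a counting problem solves the problem for all $(g,n)$. In our setting it predicts \eqref{eq:main} without its last term. This is true in genus $0$. The next theorem shows that it is false in every other genus, and that our degree bound is optimal.

\begin{thm}\label{thm:sharp}
Let $g\ge1$, $k\ge2$ and $t=0$. Then $U_g$ has degree exactly $4g(k-1)$. Consequently $\omega_{g,1}$ has a pole of order $4g(k-1)+1$ at $z=\infty$, while the Eynard-Orantin recursion with the data \eqref{eq:unstable} produces poles of order at most $k$ there.
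\end{thm}

For $t\ne0$ the polynomial $U_g$ is defined by an infinite sum. Nevertheless no new transcendental quantities enter \eqref{eq:main}.

\begin{thm}\label{thm:algebraic}
The series $\alpha$ and $\gamma$ are algebraic over $\bQ(t)$. The coefficients of every $\omega_{g,n}$, and of the last term of \eqref{eq:main}, lie in $\bQ(t,\alpha,\gamma)$.
\end{thm}

The case $k=1$ with arbitrary $t$ is Eynard's theorem on maps \cite{E}, which we use as an input; see \cite{BGM} for a recent bijective approach. The recursion has been extended to non-clean dessins \cite{KZ}, to weighted Hurwitz numbers \cite{ACEH,BDKS} with unlabeled faces \cite{BCCG}, to fully simple labeled faces \cite{BCG}, and to non-orientable surfaces \cite{CDO}. None of these extensions bounds the lengths of the cycles of the graph.

Girth has been studied by other means. Planar maps of given girth were counted by Bernardi and Fusy \cite{BF} and by Bouttier and Guitter \cite{BG}, and the amplitudes \eqref{eq:unstable} are a form of their results. Budd \cite{Budd} treats all genera for even face degrees, but constrains only the cycles of the universal cover. For simple triangulations of higher genus there are asymptotic results, see for instance \cite{FKMS}. The difficulty in positive genus comes from the short non-contractible cycles, which can cross one another. They are the source of $U_g$.

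Formula \eqref{eq:main} is a \emph{blobbed} recursion in the sense of Borot and Shadrin \cite{B,BS}. The passage from loop equations to such a formula is known \cite{BEO,BS}. What we prove is that the girth condition preserves the loop equations, and that its blobs have the above form and degree.

The paper is arranged as follows. Section~\ref{sect:EO} recalls the unrestricted problem. In Section~\ref{sect:curve} we remove the short contractible cycles and find the spectral curve. Section~\ref{sect:count} treats the non-contractible ones and constructs $U_g$. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sect:LT} and~\ref{sect:sharp}, and Theorem~\ref{thm:algebraic} in the appendix. Throughout we put
$$
a=k-1 .
$$

\section{The Eynard-Orantin differential forms of unrestricted dessins}
\label{sect:EO}

We drop the superscript from $F_g^{(k)}$ and $W^{(k)}_{g,n}$ when $k=1$, and write $\partial_j=\partial/\partial t_j$. Power series in $t$ are graded by $\deg t_j=j$.

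\begin{thm}[{\cite[Chapter~3]{E}}]\label{thm:E}
Let $V'(x)=x-\sum_jt_jx^{j-1}$. Let $\alpha,\gamma$ be the unique power series, equal to $0,1$ at $t=0$, for which the expansion $V'(x(z))=\sum_{m\in\bZ}u_mz^m$ in the coordinate \eqref{eq:x} has $u_0=0$ and $u_1=1/\gamma$. Then
$$
W_{0,1}=y=\sum_{m\ge1}u_mz^m,\qquad
W_{0,2}\,dx_1dx_2=\frac{dz_1dz_2}{(1-z_1z_2)^2}=\frac{dz_1dz_2}{(z_1-z_2)^2}-\frac{dx_1dx_2}{(x_1-x_2)^2}.
$$
For $2g-2+n>0$ the forms $W_{g,n}dx_1\cdots dx_n$ are given by the Eynard-Orantin recursion. They are rational, have poles only at $z_i=\pm1$, and change sign under $z_i\mapsto1/z_i$. Their coefficients are polynomials over $\bQ$ in $t$, $\alpha$, $\gamma^{\pm1}$ and $1/y'(\pm1)$.
\end{thm}

Our $z$ is the inverse of the coordinate of \cite{E}, and the weights $t_1,t_2$ amount to an affine change of $x$. The theorem gives
\begin{equation}\label{eq:linear0}
W_{g,n}(z,z_I)+W_{g,n}(1/z,z_I)=
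\begin{cases}
V'(x)&(g,n)=(0,1),\\
-(x-x_2)^{-2}&(g,n)=(0,2),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We call the series
$$
m_{h,\mu}=\mu_1\cdots\mu_b\,\partial_{\mu_1}\cdots\partial_{\mu_b}F_h\qquad(b\ge1)
$$
the \emph{moments} of genus $h$ and degree $|\mu|=\sum\mu_i$. The disk moments $T_j=m_{0,(j)}$ play a special role. Extracting coefficients from $W_{0,2}$, we find
\begin{equation}\label{eq:T}
\nabla_xT_j\,dx=-d\big[x(z)^j\big]_{\ge1},\qquad
j\,\partial_jT_i=\sum_{\ell\ge1}\ell\cdot[z^\ell]x(z)^i\cdot[z^\ell]x(z)^j .
\end{equation}
The second formula is a triangular factorization. It shows that the matrix $(\partial_jT_i)_{1\le i,j\le a}$ is invertible.

Let $H$ be a finite graph without isolated vertices, embedded in a closed oriented surface $S$. It need not be connected or cellular. A \emph{region} of $H$ is a component $X$ of $S\setminus H$. Its \emph{perimeter} $|\partial X|$ is the number of edge sides facing it. If $H\neq\emptyset$, then cutting along $H$ turns $X$ into a compact surface of some genus $h$ with $b\ge1$ polygonal boundary components, which we label and root. We call $(h,b,|\partial X|)$ the \emph{size} of $X$, and order sizes lexicographically.

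A \emph{filling} of $X$ is a cell decomposition of this compact surface that induces the given one on the boundary. Let $A_X$ be the generating series of the fillings, with weight $t_j$ for a face of degree $j$. It has no constant term. A dessin containing $H$ is the same thing as a filling of each region of $H$.

The $A_X$ are essentially the series of fully simple maps, whose relation to the moments is studied in \cite{BGF}. We need the relation in the following form. Marking the edges around the labeled faces of a dessin gives
\begin{equation}\label{eq:triangular}
m_{h,\mu}=\sum_G\prod_XA_X .
\end{equation}
Here $G$ runs over the graphs on the surface of genus $h$ with $b$ labeled rooted disk regions of perimeters $\mu_1,\dots,\mu_b$, such that every edge borders one of these disks. The product is over the other regions of $G$. The sum is finite.

\begin{lem}\label{lem:moments}
The equations \eqref{eq:triangular} determine $A_X$ recursively as a polynomial in the moments of degree at most $|\partial X|$ and of genus at most that of $X$.
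\end{lem}

\begin{proof}
One term of \eqref{eq:triangular} has $b$ disjoint simple polygons, and a single other region $X_0$ of size $(h,b,|\mu|)$. In every other term the regions arise by pinching $X_0$. That is, one cuts $X_0$ along arcs joining distinct corners, contracts these arcs, and discards the digons that collapse to an edge. The total perimeter is at most $|\mu|$. When a surface is cut along an arc, the pair $(h,b)$ drops for each resulting component, unless the other component is a disk. In that case $(h,b)$ is unchanged, and the disk carries away at least one edge. So all these regions are smaller than $X_0$, and we conclude by induction on the size.
\end{proof}

\section{Contractible cycles and the spectral curve}
\label{sect:curve}

Fix $(g,n)\ne(0,0)$, where $n=0$ is allowed, and puncture the $n$ labeled faces of a dessin. We call the dessin \emph{$k$-thick} if every closed walk that is non-contractible in the punctured surface has length at least $k$. It suffices to require this of cycles. A dessin has girth at least $k$ if and only if it is $k$-thick and its lift to the universal cover has girth at least $k$.

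The second condition is imposed by a change of the face weights. This substitution is due to Bouttier and Guitter \cite{BG} in the plane, and was used in higher genus by Budd \cite{Budd}. We include a proof of the version we need.

\begin{prop}\label{prop:subst}
There are series $\tilde t_1,\dots,\tilde t_a$ in $t_k,t_{k+1},\dots$, without constant term and independent of $(g,n)$, with the following property. Put $\tilde t_j=t_j$ for $j\ge k$. Then for any degrees of the labeled faces, the generating series of the dessins of girth at least $k$ equals that of the $k$-thick dessins evaluated at $\tilde t$.
\end{prop}

\begin{proof}
We work in the universal cover, which is a plane. Let $Y_d$ be the series of the $k$-thick dessins whose cover has girth at least $d$. It depends only on $t_d,t_{d+1},\dots$. We must compare $Y_k$ with $Y_1$.

In such a cover, call a disk bounded by a cycle of length $d$ a \emph{$d$-disk}. Suppose that two $d$-disks share a face. The boundaries of the intersection and of the union of their sets of faces have total length at most $2d$. Each boundary contains a cycle, so the union is again a $d$-disk. There are finitely many $d$-disks up to deck transformations. Hence each lies in a maximal one, and distinct maximal ones share no face. No non-trivial deck transformation preserves a disk. We can therefore erase the interiors of the maximal $d$-disks. The result is a dessin in whose cover every $d$-disk is a face. We call such a dessin \emph{reduced}.

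Conversely, fill each unlabeled face of degree $d$ of a reduced dessin with a disk of girth at least $d$. A path across such a disk forms a cycle with each of the two boundary arcs between its ends, so it is at least as long as either arc. Hence the filling does not affect $k$-thickness.

Nor does the filling create a cycle of length less than $d$ in the cover. Take such a cycle with the fewest new edges. It contains a path across an inserted disk. Replace this path by each of the two arcs in turn. The two results differ modulo $2$, so one of them contains a cycle. That cycle is no longer and has fewer new edges, a contradiction.

Finally, a maximal $d$-disk of the filled dessin contains every inserted disk with which it shares a face. Its boundary thus has no new edge, so it is an inserted disk. The two constructions are therefore inverse to each other, and
$$
Y_d=R_d(G_d,t_{d+1},\dots),\qquad Y_{d+1}=R_d(0,t_{d+1},\dots).
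$$
Here $R_d$ counts the reduced dessins and $G_d$ counts the inserted disks. Since $G_d$ is $t_d$ plus terms of degree greater than $d$, the equation $G_d=0$ can be solved for $t_d$. This substitution turns $Y_d$ into $Y_{d+1}$. We apply it for $d=1,\dots,a$.
\end{proof}

From now on $\alpha$, $\gamma$, $y$, the moments and the $W_{g,n}$ are evaluated at $\tilde t$. The disk case of Proposition~\ref{prop:subst} says that $W^{(k)}_{0,1}=y$. This identifies the spectral curve.

If a dessin is not a tree, then the boundary of each face contains a cycle. So for girth at least $k$, all its faces have degree at least $k$. This has two consequences:
\begin{gather}
T_j(\tilde t\,)=T_j(0)\qquad(1\le j\le a),\label{eq:trees}\\
W_{g,n}^{(k)}\,dx_1=O(z_1^{a})\,dz_1\qquad\text{for }(g,n)\ne(0,1).\label{eq:vanish}
\end{gather}

\begin{prop}\label{prop:chain}
For every power series $\Psi$ we have
\begin{equation}\label{eq:chain}
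\nabla_x\big(\Psi(\tilde t\,)\big)=(\nabla_x\Psi)(\tilde t\,)+\sum_{j=1}^ac_j(x)\,(\partial_j\Psi)(\tilde t\,),
\end{equation}
where $c_j$ is a linear combination of $\nabla_xT_1,\dots,\nabla_xT_a$ whose coefficients are power series in finitely many moments. In particular $c_j\,dx/dz$ is a polynomial in $z$ of degree less than $a$. The form $\omega_{0,2}$ is given by \eqref{eq:unstable}.
\end{prop}

Here and below, power series in the moments are centered at their values for $t=0$.

\begin{proof}
The chain rule gives \eqref{eq:chain} with $c_j=\nabla_x\tilde t_j-jx^{-j-1}$. For $\Psi=T_i$ with $i\le a$, the left-hand side vanishes by \eqref{eq:trees}. We solve for the $c_j$ by means of \eqref{eq:T}.

Now take $\Psi=W_{0,1}(x_1)$. We find that $W^{(k)}_{0,2}dx_1dx_2$ differs from $\sum_{\ell\ge1}\ell(z_1z_2)^{\ell-1}dz_1dz_2$ by a polynomial form of degree less than $a$ in $z_1$. By \eqref{eq:vanish} this polynomial removes exactly the terms with $\ell\le a$.
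\end{proof}

\section{Counting dessins without short non-contractible cycles}
\label{sect:count}

In this section $S$ is closed of genus $g\ge1$, and homology is taken modulo $2$. Let $E_g$ be the series of the $k$-thick dessins on $S$, so that $F_g^{(k)}=E_g(\tilde t\,)$. Call a cycle \emph{forbidden} if it is non-contractible and has length at most $a$. For an embedded graph $H$, put
$$
c(H)=\sum_{\cC}(-1)^{|\cC|},
$$
where $\cC$ runs over the sets of forbidden cycles whose union is $H$. Inclusion-exclusion gives
\begin{equation}\label{eq:Phi}
E_g=F_g+\Phi_g,\qquad \Phi_g=\sum_{H\ne\emptyset}\frac{c(H)}{|\Aut H|}\prod_{\text{regions }X}A_X .
\end{equation}
The graphs are taken up to orientation-preserving homeomorphisms of $S$, and $\Aut H$ consists of the graph automorphisms induced by such homeomorphisms.

The graphs in \eqref{eq:Phi} can be arbitrarily large. We show that their regions cannot. The first step is the cancellation behind Lyubeznik's resolution of a monomial ideal \cite{L}.

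\begin{lem}\label{lem:order}
If $c(H)\ne0$, then $H=C_1\cup\dots\cup C_r$ for forbidden cycles $C_i$ such that each $C_i$ is a shortest non-contractible cycle of $H_i=C_1\cup\dots\cup C_i$.
\end{lem}

\begin{proof}
Order the forbidden cycles of $H$ totally, so that shorter cycles are smaller. Write a set $\cC$ as $C_1>\dots>C_r$. Call it bad if some $H_i$ contains a forbidden cycle smaller than $C_i$. For a bad set, take the first such $i$ and the smallest forbidden cycle $C$ of $H_i$. Add $C$ to the set if it is absent, and remove it otherwise. This changes neither $C_1,\dots,C_i$ nor the union. It is thus a sign-reversing involution on the bad sets, and some set with union $H$ is not bad.
\end{proof}

For a region $X$, let $\rho(X)$ be the dimension of the image of $H_1(X)$ in $H_1(S)$.

\begin{lem}\label{lem:perimeter}
Let $C$ be a shortest non-contractible cycle of an embedded graph $H\cup C$. Let $X$ be a region of $H$, and let $X'\subset X$ be a region of $H\cup C$. If $|\partial X'|>|\partial X|$, then $\rho(X')<\rho(X)$.
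\end{lem}

\begin{proof}
Let $Y$ be the union of the other regions of $H\cup C$ in $X$. Let $E^+$ be the set of edges of $C$ that lie in $X$ and border $X'$. Let $E^-$ be the set of edges of $H$ that border $Y$.

Suppose that an edge of $E^+$ has $X'$ on both sides. Then some loop in $X$ crosses $C$ exactly once. Since loops in $X'$ miss $C$, we are done.

Otherwise each edge of $E^+$ separates $X'$ from $Y$, and $|\partial X'|\le|\partial X|+|E^+|-|E^-|$. So $|E^-|<|E^+|$, and the graph
$$
G=E^-\cup(C\setminus E^+)
$$
has fewer edges than $C$. All its cycles are therefore contractible, and $G$ lies in a union of disjoint disks. The complement $Z$ of these disks is connected and carries all of $H_1(S)$.

A generic loop in $Z$ enters or leaves $Y$ exactly when it crosses $C$. So it crosses $C$ an even number of times. Hence $C$ is null-homologous, and it separates $S$ into two surfaces of positive genus. Let $S_1$ be the one that does not contain $X'$. Choose a loop $\eta$ in $S_1$ that is non-zero in $H_1(S)$. Choose a generic loop $\lambda$ in $Z$ that has odd intersection with $\eta$ and passes through a point outside $S_1$.

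Each time $\lambda$ enters $S_1$, it passes from $X'$ to $Y$ across an edge of $E^+$. It then stays in $Y$ until it returns to $X'$ in the same way. Replace the portions of $\lambda$ outside $S_1$ by paths in the connected set $X'$. We obtain a loop in $X$ that has odd intersection with $\eta$. Since loops in $X'$ miss $\eta$, we have $\rho(X')<\rho(X)$.
\end{proof}

\begin{thm}\label{thm:finite}
If $c(H)\ne0$, then every region of $H$ has perimeter at most $4ga$. Hence $\Phi_g$ is a power series in the finitely many moments of genus at most $g$ and degree at most $4ga$.
\end{thm}

\begin{proof}
Take the $H_i$ of Lemma~\ref{lem:order}. A region $X$ of $H$ determines a chain $S=X_0\supset X_1\supset\dots\supset X_r=X$, where $X_i$ is a region of $H_i$. Each step raises the perimeter by at most $2a$. By Lemma~\ref{lem:perimeter}, at most $\rho(S)=2g$ steps raise it at all.

The perimeters of the regions add up to twice the number of edges. So each monomial in the $A_X$ occurs for finitely many $H$ in \eqref{eq:Phi}. The second assertion now follows from Lemma~\ref{lem:moments}.
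\end{proof}

\begin{Def}\label{def:U}
Regard $\Phi_g$ as the power series in independent moment variables given by \eqref{eq:Phi} and Lemma~\ref{lem:moments}. We put $U_0=0$ and
$$
U_g(x)=\sum_{j=1}^{4ga}\frac{\partial\Phi_g}{\partial T_j}\,x^j\qquad(g\ge1),
$$
with the moments evaluated at $\tilde t$.
\end{Def}

\section{The Laplace transform and the topological recursion}
\label{sect:LT}

We prove a linear and a quadratic loop equation, and then solve them. Derivatives in $t$ are taken at fixed $x$, so they commute with $z\mapsto1/z$.

\begin{prop}\label{prop:linear}
Let $2g-2+n>0$. Then $\omega_{g,n}/dz_1\cdots dz_n$ is a polynomial over $\cO$ in the $z_i$ and $(z_i^2-1)^{-1}$. Moreover
\begin{equation}\label{eq:linear}
W^{(k)}_{g,n}(z,z_I)+W^{(k)}_{g,n}(1/z,z_I)+\nabla_IU_g'(x)
\end{equation}
is a polynomial in $x=x(z)$ of degree less than $a$.
\end{prop}

\begin{proof}
Apply \eqref{eq:chain} repeatedly to $F_g+\Phi_g$ if $g\ge1$, and to $W_{0,1}$ if $g=0$. By Theorem~\ref{thm:finite} we obtain a finite sum. Each term is a power series in finitely many moments, multiplied by factors $\partial_{j_1}\cdots\partial_{j_r}W_{h,s}$ that share out the variables $x_1,\dots,x_n$. Such a factor is an expansion coefficient of $W_{h,s+r}$, up to a constant. As $(g,n)$ is stable, either $(h,s+r)$ is stable, or the factor is $\partial_jW_{0,1}=\nabla_xT_j/j$. The first assertion follows from Theorem~\ref{thm:E} and \eqref{eq:T}.

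For $g\ge1$ and $n=1$ the sum reads
$$
W^{(k)}_{g,1}=W_{g,1}+\sum_{\text{moments }m}\frac{\partial\Phi_g}{\partial m}\nabla_xm+\sum_{j\le a}c_j\,\partial_jE_g .
$$
Add the values at $z$ and $1/z$. By \eqref{eq:linear0}, the term $\nabla_xT_j$ gives $-jx^{j-1}$, while $W_{g,1}$ and the other $\nabla_xm$ give $0$. This proves the claim for $n=1$, and we apply $\nabla_I$ to get the general case.

For $g=0$ we start from $y(z)+y(1/z)=x-\sum_j\tilde t_jx^{j-1}$. Since $\tilde t_j=t_j$ for $j>a$, two derivatives in $t$ leave only terms of degree less than $a$.
\end{proof}

The quadratic equation usually comes from edge removal, which is not available here. We show instead that the girth condition acts by inserting polynomials into the unrestricted count. That loop equations survive such insertions is an idea of Borot \cite{B}.

Let $\Lambda=\bQ((N^{-1}))[p_1,p_2,\dots]$, with $\deg p_j=j$. Represent a monomial $p_\mu=p_{\mu_1}\cdots p_{\mu_r}$ by $r$ oriented polygons with $\mu_1,\dots,\mu_r$ labeled sides. A pairing of the sides gives a ribbon graph $\Gamma$, possibly disconnected, with $v(\Gamma)$ vertices and $e(\Gamma)$ edges. Define a linear form on $\Lambda$ by
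$$
\la p_\mu\ra=\sum_{\text{pairings}}N^{v(\Gamma)-e(\Gamma)},
$$
and define $\la\,\cdot\,\ra_k$ by keeping only the graphs of girth at least $k$.

Define $c^\circ(H)$ like $c(H)$, but using all cycles of length at most $a$. It depends only on the abstract graph $H$. Then $\la f\ra_k=\sum_{e\ge0}\la f\ra^{[e]}$, where in $\la f\ra^{[e]}$ each pairing is further weighted by the sum of $c^\circ(H)$ over the subgraphs $H\subset\Gamma$ with $e$ edges.

When a graph is built up from cycles, each cycle that brings a new edge raises the first Betti number $b_1$. So a union $H$ of cycles of length at most $a$ satisfies
\begin{equation}\label{eq:betti}
e(H)\le a\,b_1(H).
\end{equation}

\begin{lem}\label{lem:insertion}
For each $e$ there is $P_e\in\Lambda$ such that $\la f\ra^{[e]}=\la P_ef\ra$ for all $f\in\Lambda$.
\end{lem}

\begin{proof}
A partial pairing of the sides of $p_\mu$ gives a surface with boundary. Suppose that it has $e'$ glued edges, $v'$ interior vertices, and boundary lengths $\lambda$. Let $\mathsf Gp_\mu$ be the sum of $N^{v'-e'}p_\lambda$ over all partial pairings. The operator $\mathsf G$ is the identity plus terms that lower the degree, so it is invertible.

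Glue the edges outside $H$ first. The remaining pairing, of the polygons $p_\lambda$, produces the ribbon graph $H$. Hence $\la f\ra^{[e]}=\psi_e(\mathsf Gf)$ for a linear form $\psi_e$ supported in degree $2e$.

In $\la Pf\ra$, glue first the sides that are paired within $P$ or within $f$. This gives $\la Pf\ra=B(\mathsf GP,\mathsf Gf)$, where $B(p_\lambda,p_\nu)$ sums $N^{v(\Gamma)-e(\Gamma)}$ over the bijections between the sides of $p_\lambda$ and those of $p_\nu$. In such a gluing every vertex has degree at least $2$. So $v(\Gamma)\le e(\Gamma)$, with equality exactly when whole polygons are glued to each other in pairs. In each degree the matrix of $B$ is thus an invertible diagonal matrix plus $O(N^{-1})$. Therefore $\psi_e=B(Q_e,\cdot)$ for some $Q_e$ of degree $2e$, and we take $P_e=\mathsf G^{-1}Q_e$.
\end{proof}

\begin{prop}\label{prop:quadratic}
The function
\begin{equation}\label{eq:quadratic}
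\frac1{dx^2\,dx_I}\Bigg[\omega_{g-1,n+1}(z,1/z,z_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(1/z,z_{I_2})\Bigg],
\end{equation}
in which the $(0,1)$ terms are included, is regular at $z=\pm1$.
\end{prop}

\begin{proof}
Let $x=\zeta+1/\zeta$, and put $\mathsf W(\zeta)=\sum_{j\ge0}p_jx^{-j-1}$ with $p_0=N$. For $f\in\Lambda$, expand $\la\mathsf W(\zeta)f\ra$ and $\la\mathsf W(\zeta_1)\mathsf W(\zeta_2)f\ra$ into connected components. By Theorem~\ref{thm:E} at $t=0$, the coefficient of each power of $N$ is rational in the $\zeta_i$. So we may substitute $1/\zeta_2$ for $\zeta_2$. With $\mathsf L(x)=Nx-\sum_jjx^{j-1}\partial/\partial p_j$, equation \eqref{eq:linear0} gives
\begin{equation}\label{eq:gauss}
\la\mathsf W(\zeta_1)\mathsf W(1/\zeta_2)f\ra+\frac{\la f\ra}{(x_1-x_2)^2}
=\la\mathsf W(\zeta_1)\,\mathsf L(x_2)f\ra-\la\mathsf W(\zeta_1)\mathsf W(\zeta_2)f\ra .
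\end{equation}
Set $\zeta_1=\zeta_2$. For $i\ge0$, the coefficient of $x^{-i-1}$ on the right is
$$
N\la p_{i+1}f\ra-\sum_jj\Big\la p_{i+j-1}\frac{\partial f}{\partial p_j}\Big\ra-\sum_{r+s=i-1}\la p_rp_sf\ra .
$$
This vanishes, as one sees by gluing the first side of $p_{i+1}$. It is the disconnected form of \cite[Theorem~1.1]{DMSS}. Thus on the diagonal, the left-hand side of \eqref{eq:gauss} is a polynomial in $x$ at each order in $N$.

Replace $f$ by $P_ef$ and sum over $e$. By \eqref{eq:betti}, a gluing of $r$ polygons that contributes to $\la\,\cdot\,\ra^{[e]}$ with $e>0$ has $v(\Gamma)-e(\Gamma)\le r-e/a$. So for fixed $f$, each power of $N$ involves only finitely many $e$. The same polynomiality therefore holds for $\la\,\cdot\,\ra_k$.

Apply this to $f=\exp(N\sum_jt_jp_j/j)$, order by order in $t$, and divide by
$$
\la f\ra_k=\exp\sum_gN^{2-2g}F_g^{(k)}.
$$
The coordinate $z$ is the unique element of $\bQ(\zeta)[[t]]$ that satisfies $x(z)=\zeta+1/\zeta$ and equals $\zeta$ at $t=0$. So $\zeta\mapsto1/\zeta$ sends $z$ to $1/z$. The coefficient of $N^{2-2g}$ is therefore the $t$-expansion of \eqref{eq:quadratic} for $n=1$, and each of its terms is a polynomial in $x$.

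On the other hand, this function is invariant under $z\mapsto1/z$. By \eqref{eq:unstable} and Proposition~\ref{prop:linear} it has the form $q(x)+r(x)/\Delta^s$. Here $\Delta=(x-\alpha)^2-4\gamma^2$, and $q,r\in\cO[x]$ with $\deg r<2s$. The $t$-coefficients of $r/\Delta^s$ are polynomials in $x$ that vanish at $x=\infty$. Hence $r=0$, which settles the case $n=1$.

Applying $\nabla_I$ gives the regularity of \eqref{eq:quadratic}, except that the factors $\omega_{0,2}(z^{\pm1},z_i)$ lack their term $dx\,dx_i/(x-x_i)^2$. Restoring these terms adds regular functions of $x$, and regular multiples of sums $W^{(k)}_{g,n-1}(z,\dots)+W^{(k)}_{g,n-1}(1/z,\dots)$. These sums are regular at $z=\pm1$ by Proposition~\ref{prop:linear} and \eqref{eq:unstable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only \eqref{eq:main} remains to be proved. Let $\theta(z)$ be the bracket in \eqref{eq:main} divided by $\omega_{0,1}(z)-\omega_{0,1}(1/z)$. This denominator has a double zero at $z=\pm1$, with leading coefficient invertible in $\cO$, because $y=z$ at $t=0$. Eliminate $\omega_{g,n}(1/z,z_I)$ from \eqref{eq:quadratic} by means of \eqref{eq:linear}. Since $dx^2$ also has a double zero, $\omega_{g,n}(z,z_I)-\theta(z)$ is regular at $z=\pm1$.

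The form $\theta$ changes sign under $z\mapsto1/z$. So its principal part at $p=\pm1$ is
$$
\Res_{z=p}\frac{\theta(z)\,dz_1}{z_1-z}=\frac12\Res_{z=p}\;\theta(z)\int_{1/z}^z\frac{dw\,dz_1}{(w-z_1)^2}.
$$
Replacing the last integrand by $\omega_{0,2}(w,z_1)$ changes the result by a polynomial form of degree less than $a$ in $z_1$. The difference $\varphi$ between $\omega_{g,n}$ and the residue term of \eqref{eq:main} is therefore a polynomial form in $z_1$. In degrees at least $a$, it agrees with the expansion of $\omega_{g,n}$ at $z_1=\infty$.

The form $\omega_{g,n}(1/z_1,z_I)$ is regular at $z_1=\infty$. So by \eqref{eq:linear}, these terms of $\varphi$ add up to $-d_1[(\nabla_IU_g)(x(z_1))]_{\ge k}\,dx_I$. Finally, near $z_1=0$ we have
$$
\int_{1/z}^z\omega_{0,2}(\cdot,z_1)=\sum_{\ell\ge k}(z^\ell-z^{-\ell})\,z_1^{\ell-1}dz_1 .
$$
Together with \eqref{eq:vanish}, this shows that $\varphi$ has no terms of degree less than $a$.
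\end{proof}

\section{The degree of the polynomial term}
\label{sect:sharp}

We compute the leading coefficient of $U_g$ at $t=0$. Let $g,a\ge1$. By a \emph{cactus} we mean a union $H\subset S$ of $2g$ edge-disjoint cycles of length $a$ that form a basis of $H_1(S)$ modulo $2$, such that $H$ has no other cycle. It need not be connected. It has a single region, and this region has genus $0$. Two of its cycles meet in at most one vertex, where they either cross or touch. The \emph{blocks} of $H$ are the classes of the equivalence relation generated by crossing.

\begin{prop}\label{prop:top}
At $t=0$, the coefficient of $x^{4ga}$ in $U_g$ is $\sum_H1/|\Aut H|$, summed over the cacti with one block.
\end{prop}

\begin{proof}
Put $J=4ga$. Every $A_X$ vanishes at $t=0$, so only graphs $H$ with a single region $X$ contribute to $\partial\Phi_g/\partial T_J$. By Lemma~\ref{lem:moments} and Theorem~\ref{thm:finite} we need $|\partial X|=J$, that is, $e(H)=2ga$. Since $S\setminus H$ is connected, $H_1(H)$ injects into $H_1(S)$, so $b_1(H)\le2g$. Equality must then hold in \eqref{eq:betti}, which forces $H$ to be a cactus. A cactus has $c(H)=(-1)^{2g}=1$. The coefficient is thus
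\begin{equation}\label{eq:cacti}
\sum_{\text{cacti }H}\frac{\kappa(X)}{|\Aut H|},\qquad \kappa(X)=\frac{\partial A_X}{\partial T_J}\bigg|_{t=0}.
\end{equation}

The cycles through a vertex of $H$ form a chord diagram. Since $H$ has no other cycles, two of them lie in the same block exactly when they lie in the same connected component of this diagram. The components form a non-crossing partition. So there is a canonical way to pull the blocks apart, which gives a cactus $H^\circ$ with disjoint blocks. If there are $b$ blocks, then the region of $H^\circ$ is a sphere with $b$ holes, of lengths $\mu_1,\dots,\mu_b$ with $|\mu|=J$.

The cacti with a given $H^\circ$ correspond to the ways of pinching corners of this sphere together without disconnecting it. These are exactly the terms of \eqref{eq:triangular} for $m_{0,\mu}$ that have a region of perimeter $J$. The other terms do not involve $T_J$. Differentiating \eqref{eq:triangular} with respect to $T_J$, we see that the sum of $\kappa$ over these pinchings is $1$ if $b=1$, and $0$ if $b>1$. Grouping \eqref{eq:cacti} by $H^\circ$ proves the claim.
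\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Identify the opposite sides of a $4g$-gon. This gives $2g$ loops at one vertex, any two of which cross. Subdividing each loop into $a$ edges gives a cactus with one block. So the sum in Proposition~\ref{prop:top} is positive. Since $4ga\ge k$, the last term of \eqref{eq:main} for $n=1$ has a pole of order $4ga+1$ at $z_1=\infty$. The recursion kernel has a pole of order at most $k$ there.
\end{proof}

\begin{rem}
Take $k=2$, $g=1$ and $t=0$. Two graphs contribute to $U_1$: a single loop and a pair of crossing loops. They give
$$
U_1=\frac{x^2}2+\frac{x^4-4x^2}4,\qquad [U_1(x(z))]_{\ge2}=\frac{z^2}2+\frac{z^4}4 .
$$
The residue term of \eqref{eq:main} is $-d\sum_\ell\big(\frac{\ell^2-4}{48}-\frac12\big)z_1^\ell$, summed over even $\ell\ge2$. By itself it would give a negative number of dessins with one edge. The last term cancels the summands $\ell=2,4$, so that $\omega_{1,1}=-d(z_1^6/6+\cdots)$. The first term is the theta graph on the torus, with its six automorphisms.
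\end{rem}

\appendix

\section{Algebraicity of the coefficients}

Here we prove Theorem~\ref{thm:algebraic}. We cut along leftmost geodesics, a standard device in map enumeration (see \cite{BG}). Let $\cR$ be the ring of fractions of polynomials in the moments, over $\bQ$, whose denominator is non-zero at $t=0$. Until the last proof, the moments are taken at $t$ rather than $\tilde t$.

A \emph{piece} is a filling of a compact connected surface with non-empty boundary, as in Section~\ref{sect:EO}. An \emph{open class} is a homotopy class of walks between two boundary vertices. A \emph{closed class} is a non-trivial free homotopy class of oriented closed walks. The \emph{geodesics} of a class are its shortest walks, and their length is the length of the class.

Fix $d\ge1$. A piece is \emph{$d$-thick} if no closed class has length less than $d$. The \emph{type} of such a piece consists of the surface, its boundary vertices, and the classes of length at most $d$ with their lengths, up to homeomorphisms that respect the labels.

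We use the following \emph{gluing principle}. Suppose that the regions of an embedded graph are filled with $d$-thick pieces. Then the graph and the types of the pieces determine the classes of length at most $d$ in the result, together with their lengths. Indeed, a walk either stays inside one piece, or breaks into edges of the graph and walks between boundary vertices of pieces.

\begin{prop}\label{prop:types}
For each $d$ there are finitely many types of each size. The generating series of the pieces of any given type lies in $\cR$.
\end{prop}

\begin{proof}
We use induction on $d$, and then on the size. Fix the surface and its boundary lengths. The series of all $d$-thick pieces lies in $\cR$. For $d=1$ this is Lemma~\ref{lem:moments}, and for $d>1$ it is a sum over types of level $d-1$.

Call a class \emph{deficient} if it has length at most $d$ and none of its geodesics lies in the boundary. This can be read from the type. All pieces without deficient classes have the same type, whose series can be found by subtraction. So we may consider a piece $M$ that has a deficient class. Let $\cC$ be the set of its shortest deficient open classes. If there are none, let $\cC$ be the set of its deficient closed classes.

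\smallskip
\emph{Step 1. Cutting along a geodesic.} Let $\eta$ be a geodesic of a class in $\cC$. Suppose first that the class is open. Then $\eta$ meets the boundary only at its ends. Otherwise it would split into two shorter geodesics, both of which could be replaced by boundary walks. It is also simple, except that its ends may coincide, since a closed subwalk is non-contractible and so has length at least $d$.

If the class is closed, then $\eta$ has length $d$, and it is a cycle by $d$-thickness. It avoids the boundary, since otherwise it would define a deficient open class.

Cutting along $\eta$ leaves one or two pieces. They are $d$-thick because their fundamental groups inject. They are also smaller than $M$. Indeed, the pair $(h,b)$ drops for a component unless the other component is a disk (for an arc) or an annulus (for a cycle). In that case $\eta$ is homotopic to the part of the boundary that it cuts off, and is shorter, so the perimeter drops. By the gluing principle there are finitely many types.

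\smallskip
\emph{Step 2. Leftmost geodesics.} Let $M'$ be the component to the left of $\eta$, and let $\sigma\subset\partial M'$ be the left copy of $\eta$. Let $P(\eta)$ be the set of geodesics of $M'$ in the class of $\sigma$. We claim that each class in $\cC$ has exactly one geodesic $\eta$ with $P(\eta)=\{\sigma\}$.

For an open class, lift the geodesics to the universal cover with fixed ends. For a closed class, lift them to closed curves in the corresponding annular cover. In both cases each geodesic has a unique such lift, and this lift is simple and separating. The left and right envelopes of two lifts each contain a walk of the class, and their total length is at most that of the two lifts. So both envelopes are geodesics. Hence there is a leftmost geodesic, and for it $P(\eta)=\{\sigma\}$.

Suppose that $\eta$ is not leftmost. Choose a geodesic $\eta'\ne\eta$ weakly to its left such that the domain between them is minimal. Assume that another component $\eta''$ of the full preimage of the interior of $\eta$ enters this domain. Then a subpath of $\eta''$ with both ends on $\eta'$ cuts a disk off the domain. Both sides of this disk are shortest paths in their homotopy class. For a closed class this holds because a closed walk winding $r$ times around the annulus splits into at least $r$ non-contractible cycles, and so has length at least $rd$. Exchanging the two sides contradicts minimality. Hence $\eta'$ projects to an element of $P(\eta)$ other than $\sigma$, which proves the claim.

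\smallskip
\emph{Step 3. Bands.} By Step 1 each $\eta'\in P(\eta)$ is simple. So $\sigma$ and $\eta'$ bound a \emph{band} in $M'$. The band is either an annulus with two boundaries of length $d$, or a string of \emph{lenses}, that is, of disks bounded by two geodesics with common ends. Order $P(\eta)$ by inclusion of bands. It has a greatest element, again by taking envelopes. Its M\"obius function therefore satisfies $\sum_{\eta'}\mob(\sigma,\eta')=0$ unless $P(\eta)=\{\sigma\}$. By Step 2,
\begin{equation}\label{eq:mobius}
|\cC|=\sum_\eta\sum_{\eta'\in P(\eta)}\mob(\sigma,\eta').
\end{equation}

For a lens or an annulus $D$ as above, consider the poset of the geodesics parallel to its two sides. Let $\mob(D)$ be its M\"obius function from one side to the other. The interval $[\sigma,\eta']$ is the product of these posets over the components $D$ of the band. Hence $\mob(\sigma,\eta')=\prod_D\mob(D)$.

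Each such $D$ is smaller than $M$. This needs checking in only two cases. If $M$ is a disk, then its perimeter exceeds $2|\eta|$. If $M$ and $D$ are annuli, then both boundaries of $M$ are longer than $d$.

We claim that the series of the $D$ of a given type, weighted by $\mob(D)$, lies in $\cR$. If $\sigma$ is the first side of $D$, then $\sum_{\eta'}\mob(\sigma,\eta')=0$ in the poset of $D$. Sum this identity over the $D$ of the given type, and cut along $\eta'$. When $\eta'$ is the second side, we get the unknown series. Every other term is a product of weighted series on one side of $\eta'$, and at least one ordinary series on the other side. All the pieces involved are no larger than $D$, and at most one weighted piece has the size of $D$.

By induction on the size of $D$, the unknown series of one size thus satisfy a finite linear system over $\cR$. Its matrix is the identity at $t=0$, since the ordinary series have no constant term. The claim follows.

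\smallskip
\emph{Step 4. Summation.} Sum \eqref{eq:mobius} over all $M$ of a given type. The left-hand side is a positive integer times the series we want. On the right, there are finitely many configurations $(\partial M,\eta,\eta')$ up to homeomorphism, since the two walks have length at most $d$. By the gluing principle, the conditions on $M$ and $\eta$ depend only on the configuration and on the types of the fillings of its regions.

The regions in the band contribute the weighted series of Step 3. The other regions of $M'$ arise from $M'$ by replacing $\sigma$ with $\eta'$ and pinching where $\eta'$ touches the rest of the boundary. So they are no larger than $M'$. Hence all the remaining regions are smaller than $M$, and the right-hand side lies in $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
By \eqref{eq:trees}, the coefficients $u_1,\dots,u_{a+1}$ of $y$ lie in $\bQ(\alpha,\gamma)$, and we also have $u_0=0$. The coefficients $u_{a-1},\dots,u_0$ of $V'(x(z))$ determine $\tilde t_a,\dots,\tilde t_1$ by a triangular system. So the $\tilde t_j$ lie in $K=\bQ(t,\alpha,\gamma)$. By Theorem~\ref{thm:E}, so do all the moments at $\tilde t$.

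The equations $u_0=0$, $\gamma u_1=1$ and \eqref{eq:trees} form a polynomial system for $\alpha,\gamma,\tilde t_1,\dots,\tilde t_a$. Its Jacobian is invertible at $t=0$ by \eqref{eq:T}. Hence $\alpha$ and $\gamma$ are algebraic.

Now let $n\ge1$, and decompose a $k$-thick dessin with $n$ punctured faces as in \eqref{eq:triangular}. The regions arise by cutting the punctured surface along arcs, so their fillings are $k$-thick. Conversely, their types for $d=k$ determine whether the dessin is $k$-thick. By Proposition~\ref{prop:types}, the series of these dessins lies in $\cR$. Proposition~\ref{prop:subst} then gives $D^{(k)}_{g,n}(\mu)\in K$.

A stable $\omega_{g,n}$ thus has Taylor coefficients in $K$ at the origin, and its denominator is a power of $\prod_i(z_i^2-1)$. So it is defined over $K$, as are the forms \eqref{eq:unstable}. The same then holds for the residue term of \eqref{eq:main}, and hence for the last term.
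\end{proof}

\end{document}
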